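\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,esint,stmaryrd}
\usepackage[margin=1.0in]{geometry}

\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\scal}{\operatorname{scal}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{maintheorem}{Theorem}
\renewcommand*{\themaintheorem}{\Alph{maintheorem}}
\newtheorem*{corollary*}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}

\title[Almost nonnegative secondary curvature]{Almost nonnegative curvature operators of the second kind}
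\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A closed manifold of dimension $n\geq 6$ with almost $\frac{n+2}{2}$-nonnegative curvature operator of the second kind is either an infranilmanifold, or its universal cover is a closed rational homology sphere. No volume bound and no upper curvature bound is assumed.

The main step is a version of Gromov's almost flat manifold theorem in which the upper bound on the curvature is replaced by an upper bound on the average of the scalar curvature.
\end{abstract}

\maketitle

\section*{Introduction}

By the theorem of Gromov \cite{Gromov} and Ruh \cite{Ruh}, a closed manifold whose sectional curvature is small relative to its diameter is an infranilmanifold. Much less is known if the curvature is only bounded from below by a small negative number. Almost nonnegative Ricci curvature forces the fundamental group to be virtually nilpotent \cite{KW}. An almost nonnegative curvature operator bounds the Betti numbers by those of the torus, see \cite{PW} and the work of Gallot discussed there. Bamler, Cabezas-Rivas and Wilking \cite{BCW} classified such manifolds under a lower volume bound. The collapsed ones, for instance those in \cite{HST}, have not been classified.

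This paper concerns the corresponding question for the \emph{curvature operator of the second kind} $\Rc$. This is the self-adjoint operator on trace-free symmetric $2$-tensors given by
\[
\langle \Rc h,h\rangle=\sum_{i,j,k,l}R_{iklj}h_{ij}h_{kl}.
\]
If $\lambda_1\leq\lambda_2\leq\ldots$ are its eigenvalues and $k\geq1$, put
\[
\Sigma_k=\lambda_1+\ldots+\lambda_{\lfloor k\rfloor}+(k-\lfloor k\rfloor)\lambda_{\lfloor k\rfloor+1}.
\]
One calls $\Rc$ \emph{$k$-nonnegative} if $\Sigma_k\geq0$.

Cao, Gursky and Tran \cite{CGT} and X.~Li \cite{Li24} proved differentiable sphere theorems for $k=2$ and $k=3$, and Cheng and Wang \cite{CW} for $k=\frac{10}{3}$. Nienhaus, Petersen and Wink \cite{NPW} showed that a closed manifold with $\Sigma_{(n+2)/2}\geq0$ is flat or a rational homology sphere. Li \cite{Li25} and Li and Petersen \cite{LP} extended their vanishing theorem to shifted operators. For almost nonnegative curvature, \cite[Theorem D]{NPW} gives the estimate $b_p\leq\binom np$ if $\diam^2\cdot\Sigma_{(n+2)/2}\geq-\eps(n)$.

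Our first theorem replaces this estimate by a dichotomy. Throughout, manifolds are closed and connected.

\begin{maintheorem}\label{ThmA}
For $n\geq6$ there is $\eps(n)>0$ with the following property. If $(M^n,g)$ satisfies
\[
\diam(M)^2\cdot\Sigma_{\frac{n+2}{2}}\geq-\eps(n),
\]
then either $M$ is diffeomorphic to an infranilmanifold, or $\pi_1(M)$ is finite and the universal cover of $M$ is a rational homology sphere.
\end{maintheorem}

Infranilmanifolds carry almost flat metrics, so Theorem \ref{ThmA} has the following consequence.

\begin{corollary*}
Let $n\geq6$, and suppose that $\pi_1(M^n)$ is infinite or that $b_p(M)\neq0$ for some $0<p<n$. Then $M$ admits metrics with $\diam(M)^2\cdot\Rc\geq-\eps$ for every $\eps>0$ if and only if $M$ is an infranilmanifold.
\end{corollary*}

In particular, $\mathbb{CP}^m$ and the products $S^p\times S^q$ and $S^p\times T^q$ with $p\geq2$, $q\geq 1$ admit no such metrics in these dimensions. They all have nonnegative curvature operators of the first kind, and they satisfy $b_p\leq\binom np$.

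The statement about the fundamental group holds under a weaker assumption. Set
\[
k_n=\min\Big\{n+\frac{n-2}{n},\ \frac{n^2-1}{8}\Big\}.
\]

\begin{maintheorem}\label{ThmB}
For $n\geq4$ and $1\leq k<k_n$ there is $\eps(n,k)>0$ with the following property. If $(M^n,g)$ satisfies $\diam(M)^2\cdot\Sigma_k\geq-\eps(n,k)$, then either $M$ is diffeomorphic to an infranilmanifold or $\pi_1(M)$ is finite.
\end{maintheorem}

For $n\geq9$ we have $k_n=n+\frac{n-2}{n}$, and the range of $k$ is then optimal by example \ref{ExCylinder}.

In both theorems, the Bochner technique shows that nontrivial cohomology makes the average of the scalar curvature small. The main work is to show that this alone determines the manifold.

\begin{maintheorem}\label{ThmC}
For $n\geq4$ and $1\leq k<k_n$ there is $\eps(n,k)>0$ with the following property. If $(M^n,g)$ satisfies
\[
\diam(M)^2\cdot\Sigma_k\geq-\eps(n,k)\quad\text{and}\quad \diam(M)^2\fint_M\scal\leq\eps(n,k),
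\]
then $M$ is diffeomorphic to an infranilmanifold.
\end{maintheorem}

The assumptions of Theorem \ref{ThmC} bound the curvature in $L^1$, but in no $L^p$ with $p>1$, see example \ref{ExKink}. Thus integral versions of Gromov's theorem such as \cite{DPW}, which need $p>\frac n2$, do not apply. The closest earlier results seem to be those of Deruelle, Lee, Schulze, Simon and Topping \cite{DLSST} and of Chan and Lee \cite{CL}. They prove flatness of noncompact manifolds under pinching or decay assumptions, and rely on the PIC1 condition being preserved by the Ricci flow. For $k>\frac92$ our curvature conditions do not imply nonnegative isotropic curvature, and we use no invariant curvature condition.

\begin{remark*}
In dimensions $4$ and $5$, the conclusion of Theorem \ref{ThmA} is obtained only with some $k<k_n$ in place of $\frac{n+2}{2}$. We do not determine the diffeomorphism type in the second case of Theorem \ref{ThmA}. In particular, we do not prove Li's conjecture that $(n+\frac{n-2}{n})$-positivity characterizes spherical space forms.
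\end{remark*}

The proof of Theorem \ref{ThmC} shows that curvature which is small on average at one scale decays at all smaller scales. Let $P_t$ be the heat semigroup. The contracted Bianchi identity gives
\[
\frac{d}{dt}\Big(t\int\scal\cdot P_tf\Big)=2t\int\Big\langle\Ric,\nabla^2P_tf+\frac{P_tf}{2t}\,g\Big\rangle .
\]
If Hamilton's matrix Harnack inequality \cite{Hamilton} held, then pinching of the Ricci curvature would make the quantity on the left grow like a power of $t$. A monotonicity of this type underlies Ni's gap theorem for K\"ahler manifolds \cite{Ni}. In our setting the Harnack inequality holds only up to an error. This error must be small when integrated against the scalar curvature, which a priori may concentrate exactly where the error is large.

We rule this out by means of the algebraic inequality
\[
|W|^2\leq\Lambda\big((\tr A)^2-|A|^2\big)
\]
between the Weyl tensor $W$ and the Schouten tensor $A$. It implies that, up to the Hessian of a function, the $L^2$-norm of the curvature is controlled by its $L^1$-norm. This step combines two known ideas. One is the integration by parts behind the almost-Schur lemma of De Lellis and Topping \cite{DT}, see also Ge and Wang \cite{GW} and the localized version of Deng and Ji \cite{DJ}. The other is the relation between Hessian inequalities and the $p$-Laplacian due to Trudinger and Wang \cite{TW}.

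\vspace{2mm}

\textit{Structure.} Section \ref{SecPrelim} fixes notation and recalls standard estimates. The algebraic inequality is proved in section \ref{SecAlgebra}, the $L^2$-estimate in section \ref{SecEnergy}, and the decay estimate in section \ref{SecDecay}. Section \ref{SecProofs} contains a smoothing argument, the proofs of the main theorems and two examples.

\section{Preliminaries}\label{SecPrelim}

Let $n\geq4$. Sectional curvatures are written $K_{ij}=R_{ijij}$, and $I$ is the curvature tensor of the unit sphere. Its operator of the second kind is the identity. We decompose an algebraic curvature tensor as $W+A\owedge g$, where $(A\owedge g)_{ijij}=A_{ii}+A_{jj}$, and set
\[
\sigma=\tr A=\frac{\scal}{2(n-1)},\qquad T=\sigma g-A=\frac{1}{n-2}\Big(\frac{\scal}{2}\,g-\Ric\Big).
\]
Then $\Ric=(n-2)A+\sigma g$.

\begin{definition}
Let $\Lambda\geq1$. An algebraic curvature tensor is \emph{$\Lambda$-pinched} if
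\[
\sigma\geq0,\qquad \Ric\geq\Lambda^{-1}\sigma g,\qquad |W|^2\leq\Lambda\big(\sigma^2-|A|^2\big).
\]
\end{definition}

Such a tensor satisfies $|A|\leq\sigma$, and its norm is at most $C(n,\Lambda)\sigma$.

The weight principle \cite[Theorem 3.6]{NPW} is used in the following form. If $\Rc$ is $k$-nonnegative and $\Omega$ is a self-adjoint operator with $0\leq\Omega\leq H$ and $\tr\Omega\geq kH$, then $\tr(\Rc\Omega)\geq0$.

For a function $f\geq0$ on $M$ we put
\[
\av{f}{r}=\sup_{x\in M}\fint_{B(x,r)}f .
\]
Suppose that $\Ric\geq-(n-1)$. Let $w_x$ be the multiple of $e^{-n\,d(x,\cdot)}$ with $\int w_x=1$. Volume comparison and Fubini's theorem give
\begin{equation}\label{Weights}
\fint_{B(x,2)}f\leq C\int fw_x,\qquad \int fw\leq C\av{f}{1}\int w
\end{equation}
for every $w>0$ with bounded $|\nabla\log w|$. The second constant depends on this bound.

The Gaussian estimates for the heat kernel, its gradient and its time derivative \cite{LY,SC} give
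\begin{equation}\label{HeatMean}
C^{-1}\fint_{B(x,1)}f\leq P_1f(x)\leq C\av{f}{1}.
\end{equation}
For $1\leq t\leq t_0$, with $C=C(n,t_0)$, they also give
\begin{equation}\label{HeatWeight}
C^{-1}w_x\leq P_tw_x\leq Cw_x,\qquad |\nabla P_tw_x|+|\Delta P_tw_x|+|\nabla\Delta P_tw_x|\leq Cw_x .
\end{equation}
Finally, we have the local Sobolev inequality \cite{SC}
\begin{equation}\label{Sobolev}
\Big(\fint_{B(x,1)}|f|^{\frac{2n}{n-2}}\Big)^{\frac{n-2}{n}}\leq C\fint_{B(x,2)}\big(f^2+|\nabla f|^2\big).
\end{equation}
None of these constants depends on the volume.

\section{An inequality between the Weyl and Schouten tensors}\label{SecAlgebra}

The goal of this section is the following proposition.

\begin{proposition}\label{PropPinched}
If $1\leq k<k_n$, then every algebraic curvature tensor with $k$-nonnegative curvature operator of the second kind is $\Lambda$-pinched for some $\Lambda=\Lambda(n,k)$.
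\end{proposition}

We need a moment inequality of Sharma and Bhandari \cite{SB}, and include a proof.

\begin{lemma}\label{LemMoments}
Let $h\in\mathbb R^n$ with $\sum h_i=0$ and $\sum h_i^2=1$, and let $m_j=\sum h_i^j$. Then
\[
m_4\leq\frac12+\frac{n-3}{2(n-2)}\,m_3^2 .
\]
\end{lemma}
\begin{proof}
In terms of the elementary symmetric means $p_j$ of $h$, the claim is that $p_1=0$ implies $4p_2p_4\leq3p_3^2$. The means are unchanged if $\prod(t-h_i)$ is replaced by its derivative, which again has real roots. Thus we may assume $n=4$. Write
\[
2h=(x+y+z,\ x-y-z,\ -x+y-z,\ -x-y+z),\qquad x^2+y^2+z^2=1 .
\]
Then $m_3=3xyz$ and $m_4=\frac14+x^2y^2+y^2z^2+z^2x^2$. The claim is now Schur's inequality for $x^2,y^2,z^2$.
\end{proof}

\begin{lemma}\label{LemT}
Suppose that $\Rc$ is $k$-nonnegative with $k<\frac{n^2-1}{8}$. Let $S$ be symmetric with $\tr S=1$ and $|S|\leq1$, and let $e_1$ be a unit eigenvector for its largest eigenvalue. Then $\langle T,S\rangle\geq0$, and $\langle T,S\rangle\geq c\,T(e_1,e_1)$ for some $c=c(n,k)>0$.
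\end{lemma}
\begin{proof}
Let $e_1,\ldots,e_n$ be an orthonormal eigenbasis of $S$ with eigenvalues $s_1\geq\ldots\geq s_n$. Put $q_i=1-s_i\geq0$ and $\gamma=\frac{3n-1}{n^2-1}<1$. Then
\[
(n-2)\langle T,S\rangle=\sum_{i<j}(1-s_i-s_j)K_{ij}=\sum_{i<j}(1-\gamma)q_iq_jK_{ij}+\sum_{i<j}(\gamma q_iq_j-s_is_j)K_{ij}.
\]
We write this as $\tr(\Rc\Omega)$. The unit tensors $\phi_{ij}=\frac1{\sqrt2}(e^i\otimes e^j+e^j\otimes e^i)$ satisfy $\langle\Rc\phi_{ij},\phi_{ij}\rangle=K_{ij}$. A trace-free diagonal tensor $h$ satisfies $\langle\Rc h,h\rangle=-2\sum_{i<j}K_{ij}h_ih_j$. So we let $\phi_{ij}$ be an eigenvector of $\Omega$ with eigenvalue $(1-\gamma)q_iq_j$, and on diagonal tensors we set
\[
\langle\Omega h,h\rangle=\frac12\sum_{i<j}(\gamma q_iq_j-s_is_j)(h_i-h_j)^2 .
\]
Then $\tr(\Rc\Omega)=(n-2)\langle T,S\rangle$ and $\tr\Omega=\frac{(n-1)(n-2)}{2}$.

We claim that
\begin{equation}\label{OmegaBound}
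0\leq\Omega\leq H:=\frac{4(n-2)}{n+1}.
\end{equation}
On the $\phi_{ij}$ this follows from $q_iq_j\leq(1+\frac1{\sqrt2})^2<3$ and $1-\gamma=\frac{n(n-3)}{n^2-1}$.

Let $h$ be diagonal and trace-free with $|h|=1$. Put
\[
a=\sum_i s_ih_i^2-\frac1n,\qquad b=\sum_i s_ih_i .
\]
The trace-free part $S_0$ of $S$ has $|S_0|^2\leq\frac{n-1}{n}$. Hence $b^2=\frac{n-1}{n}(1-y)$ for some $y\in[0,1]$. Expanding the definition of $\Omega$ gives
\begin{align*}
2\langle\Omega h,h\rangle&=\gamma(n-1)\Big(1-\frac1n-a\Big)-\frac1n-a+(1-\gamma)b^2\\
&=\frac{4(n-2)-(n-3)y-4na}{n+1}.
\end{align*}
Write the trace-free part of $h^2$ as $m_3h+v$ with $v\perp h$. Since $|v|^2=m_4-\frac1n-m_3^2$, lemma \ref{LemMoments} says that
\[
\frac{n(n-1)}{(n-2)^2}\,m_3^2+\frac{2n}{n-2}\,|v|^2\leq1 .
\]
We have $a=m_3b+\langle S_0,v\rangle$, and the component of $S_0$ orthogonal to $h$ has squared norm at most $\frac{n-1}{n}y$. The Cauchy--Schwarz inequality yields
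\[
a^2\leq\frac{(n-2)^2}{n(n-1)}\,b^2+\frac{(n-2)(n-1)}{2n^2}\,y=\frac{(n-2)^2}{n^2}\Big(1-\frac{n-3}{2(n-2)}\,y\Big).
\]
Thus $4n|a|\leq4(n-2)-(n-3)y$, which proves \eqref{OmegaBound}.

As $\tr\Omega/H=\frac{n^2-1}{8}>k$, the weight principle gives $\langle T,S\rangle\geq0$. For $j\geq2$ we have $q_j\geq1-\frac1{\sqrt2}$. So the weight principle still applies after we lower the eigenvalue of $\Omega$ on each $\phi_{ij}$ with $2\leq i<j$ by a small constant $c(n,k)$. Since $\sum_{2\leq i<j}K_{ij}=(n-2)T(e_1,e_1)$, the second inequality follows.
\end{proof}

\textit{Proof of proposition \ref{PropPinched}.} A $k$-nonnegative operator on a space of dimension greater than $k$ has norm at most a constant times its trace. Hence $|R|\leq C\sigma$, and we may assume $\sigma>0$. For $k<n+\frac{n-2}{n}$, Li \cite[Proposition 3.1]{Li25} proved that $\Ric\geq c(n,k)\scal\cdot g$ with $c(n,k)>0$. It remains to estimate $W$.

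Let $A_0$ be the trace-free part of $A$. If $A_0\neq0$, we apply lemma \ref{LemT} to $S=\frac1ng+\sqrt{\frac{n-1}{n}}\frac{A_0}{|A_0|}$ and get $|A_0|^2\leq\frac{n-1}{n}\sigma^2$. So $|A|\leq\sigma$ in any case, and the lemma applies to $S=A/\sigma$. With $\tau=T(e_1,e_1)$ it gives
\[
\sigma^2-|A|^2\geq c\,\sigma\tau .
\]
Therefore it suffices to show $|W|^2\leq C\sigma\tau$.

Let $U=e_1^\perp$. The compression of $\Rc$ to $S^2_0(U)$ is the operator of the second kind of $R|_U$. It is $k$-nonnegative, its trace is a positive multiple of $\tau$, and $\dim S^2_0(U)>k$. So its norm is at most $C\tau$. The min-max principle gives $\lambda_{\lceil k\rceil}\leq C\tau$, and $k$-nonnegativity then gives $\Rc+C\tau\geq0$. The Cauchy--Schwarz inequality for this nonnegative operator shows that
\[
|\Rc h|^2\leq C\sigma\tau|h|^2\qquad\text{for }h\in S^2_0(U).
\]
By linear algebra, we are done if every curvature tensor with $\Rc h=0$ for all $h\in S^2_0(U)$ has $W=0$.

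For such a tensor $R|_U=0$. For $h\in S^2_0(U)$, the tensor $\sum R_{\cdot kl\cdot}h_{kl}$ is a multiple of $g$ that vanishes on $U$, so it is zero. Its $(e_1,e_1)$-component shows that $R(e_1,\cdot,e_1,\cdot)$ is a multiple of the metric on $U$. Its mixed components show that $R(e_1,y,y,x)=\alpha(x)|y|^2$ for $x,y\in U$ and a linear form $\alpha$. Taking $y=x$ gives $\alpha=0$, and by the Bianchi identity $R(e_1,\cdot,\cdot,\cdot)$ vanishes on $U$. Hence $R$ is a multiple of $(e^1\otimes e^1)\owedge g$, and $W=0$. \hfill$\Box$

\section{An energy estimate}\label{SecEnergy}

In this section and the next, $(M^n,g)$ is a manifold with curvature tensor $R$ such that
\[
R+\eps I\ \text{ is $\Lambda$-pinched for a constant } 0\leq\eps\leq1 .
\]
The symbols $W,A,\sigma,T$ refer to $R+\eps I$, whereas $\Ric$ is the Ricci tensor of $g$. Thus $\Ric\geq-(n-1)\eps$ and $\Div T=0$. Constants depend on $n$ and $\Lambda$.

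We assume $\delta:=\av{\sigma}{1}>0$. Let $u$ be the solution of
\[
u-\Delta u=\sigma ,
\]
which is smooth and positive. Set
\[
B=A+\nabla^2u,\qquad y=\frac{|\nabla u|^2}{u}.
\]
Note that $\tr B=u$ and $|\nabla^2u|\leq|B|+\sigma$. The next estimate does not require $\delta$ to be small.

\begin{proposition}\label{PropEnergy}
For every $x\in M$ and $p=\frac{2n}{n-2}$,
\[
\int\big(u^2+|\nabla u|^2+y^2+|B|^2+|W|^2+\sigma u+\sigma|\nabla u|\big)w_x\leq C\delta^2,\qquad \int u^pw_x\leq C\delta^p .
\]
\end{proposition}
\begin{proof}
Let $w=w_x$ and $\mathcal E=\int(u^2+|\nabla u|^2)w$. Testing the equation for $u$ with $uw$ gives
\begin{equation}\label{En1}
\int\sigma u\,w\leq C\mathcal E .
\end{equation}

Next, we have the pointwise identity
\[
u^2-|B|^2=\sigma^2-|A|^2+2\langle T,\nabla^2u\rangle+(\Delta u)^2-|\nabla^2u|^2 .
\]
Since $\Div T=0$ and $\Div(\Delta u\,g-\nabla^2u)=-\Ric(\nabla u)$, integration against $w$ yields
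\[
\int\big(|B|^2+\sigma^2-|A|^2+\Ric(\nabla u,\nabla u)\big)w=\int u^2w+\int(2T+\Delta u\,g-\nabla^2u)(\nabla u,\nabla w).
\]
The last integrand is at most $C(\sigma+|B|)|\nabla u|w$. Hence
\begin{equation}\label{En2}
\int\big(|B|^2+|W|^2\big)w\leq C\mathcal E+C\int\sigma|\nabla u|w .
\end{equation}

As $n\geq4$, the Ricci pinching implies
\[
\sigma g+2A=\frac{2}{n-2}\big((n-2)A+\sigma g\big)+\frac{n-4}{n-2}\,\sigma g\geq c\,\sigma g .
\]
Substituting $\nabla^2u=B-A$ we find
\[
\Div\big(|\nabla u|^2\nabla u\big)=|\nabla u|^2\Delta u+2\nabla^2u(\nabla u,\nabla u)\leq(C|B|-c\sigma)|\nabla u|^2 .
\]
Multiplying by $w/u$ and integrating gives $\int(y^2+c\sigma y)w\leq C\int y(|B|+|\nabla u|)w$. Therefore
\begin{equation}\label{En3}
\int(y^2+\sigma y)w\leq C\mathcal E+C\int|B|^2w .
\end{equation}

For every $\theta>0$ we have $\sigma|\nabla u|\leq\theta\sigma y+\theta^{-1}\sigma u$. Choosing $\theta$ small, we see from \eqref{En1}--\eqref{En3} that the first integral in the proposition is at most $C\mathcal E$. Since also $|\nabla u|^2\leq\theta y^2+\theta^{-1}u^2$, we get $\mathcal E\leq C\int u^2w$.

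Thus \eqref{Weights} and \eqref{Sobolev} give $\av{u^p}{1}^{1/p}\leq C\av{u^2}{1}^{1/2}$. Interpolating $L^2$ between $L^1$ and $L^p$, we obtain $\av{u^2}{1}^{1/2}\leq C\av{u}{1}$. Finally, $P_1u-\Delta P_1u=P_1\sigma\leq C\delta$. By the maximum principle $P_1u\leq C\delta$, and \eqref{HeatMean} gives $\av{u}{1}\leq C\delta$.
\end{proof}

\section{Decay of the scalar curvature}\label{SecDecay}

Fix $L\geq4$ and $x\in M$, and assume $\delta\leq1$. Up to and including proposition \ref{PropMonotone}, constants may also depend on $L$. We write $o(1)$ for a quantity bounded by a function of $\delta+\eps$ that depends only on $n,\Lambda,L$ and tends to $0$ with $\delta+\eps$.

On $M\times[0,L]$ put
\[
q(\cdot,s)=P_{s+1}w_x,\qquad \ell=\log q,\qquad d\mu=q\,d\mathrm{vol}\,ds .
\]
The norms $\|\cdot\|_p$ are taken with respect to $\mu$, which has total mass $L$. By \eqref{HeatWeight}, the estimates of proposition \ref{PropEnergy} hold for $\mu$. Moreover,
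\begin{equation}\label{Ell}
|\nabla\ell|+|\Delta\ell|\leq C,\qquad |\nabla\Delta\ell|\leq C(1+|\nabla^2\ell|),\qquad \int_M|\nabla^2\ell|^2q\leq C .
\end{equation}
The last bound follows by integrating the Bochner formula for $\ell$ against $q$.

The first lemma says that $\sigma$ does not concentrate where an $H^1$-bounded error is large.

\begin{lemma}\label{LemNoConc}
Let $\phi\geq0$ be a Lipschitz function with $\|\phi\|_2+\|\nabla\phi\|_2\leq C$ and $\|\phi\|_1=o(1)$. Then $\int\sigma\phi\,d\mu=o(1)\,\delta$.
\end{lemma}
\begin{proof}
For $\lambda>0$ let $F=\{\phi>\lambda\}$, so that $\mu(F)\leq\|\phi\|_1/\lambda$. By proposition \ref{PropEnergy} and H\"older's inequality,
\[
\|u1_F\|_2\leq C\delta\mu(F)^{1/n},\qquad \int_F|\nabla u|^2d\mu\leq\|y\|_2\|u1_F\|_2\leq C\delta^2\mu(F)^{1/n}.
\]
Testing $\sigma=u-\Delta u$ with $(\phi-\lambda)_+q$ gives
\[
\int\sigma\phi\,d\mu\leq C\lambda\delta+C\|(u+|\nabla u|)1_F\|_2\leq C\delta\big(\lambda+\mu(F)^{1/2n}\big).
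\]
Now take $\lambda=\|\phi\|_1^{1/2}$.
\end{proof}

The curvature of $\nabla$ need not be small in $L^2$. We therefore use the metric connection
\[
D_XY=\nabla_XY+\langle X,Y\rangle\nabla u-\langle\nabla u,Y\rangle X ,
\]
which is modelled on the conformal change $e^{-2u}g$. Its curvature is
\[
R^D=R+\nabla^2u\owedge g+O(|\nabla u|^2)=W+B\owedge g-\eps I+O(|\nabla u|^2).
\]
Hence $|R^D|\leq C\rho$, where $\rho=\eps+|W|+|B|+|\nabla u|^2$. On $G=\{u\leq1\}$ we have $|\nabla u|^2\leq y$. So proposition \ref{PropEnergy} gives
\begin{equation}\label{Rho}
\|\rho1_G\|_2+\|1_G\nabla u\|_4=o(1).
\end{equation}
Fix a smooth cutoff $\chi=\chi(u)\in[0,1]$ which is $1$ where $u\leq\frac12$ and $0$ where $u\geq1$. Then $|\nabla\chi|\leq C|\nabla u|1_G$ and $1-\chi^4\leq2u$.

We extend $D$ to all tensors and put
\[
\Box=\partial_s+D^*D-2D_{\nabla\ell}.
\]
For functions, $q\,\Box\Phi=(\partial_s-\Delta)(q\Phi)$. Thus, if $\varphi$ does not depend on $s$,
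\begin{equation}\label{Evolve}
\frac{d}{ds}\int_M\varphi\,\Phi\,q=\int_M\varphi\,(\Box\Phi)\,q-\int_M\langle\nabla\varphi,\nabla(q\Phi)\rangle .
\end{equation}

Let $\xi$ be the vector field with $\Box\xi=0$ and $\xi=\nabla\ell$ at $s=0$. The maximum principle gives $|\xi|\leq C$. Set
\[
\zeta=\xi-\nabla\ell,\qquad Z=D\xi .
\]
The tensor $Z$ will serve as a more regular substitute for $\nabla^2\ell$.

\begin{lemma}\label{LemClose}
$\|\zeta\|_2+\|D\zeta\|_2+\|Z-\nabla^2\ell\|_2=o(1)$.
\end{lemma}
\begin{proof}
Differentiating $\partial_s\ell=\Delta\ell+|\nabla\ell|^2$ gives $(\partial_s-\Delta-2\nabla_{\nabla\ell})\nabla\ell=-\Ric(\nabla\ell)$. Replacing $\nabla$ by $D$, we obtain
\[
|\Box\zeta|\leq C\big(\eps+\sigma+|B|+|\nabla u|(1+|\nabla u|+|\nabla^2\ell|)\big).
\]
Hence $\|\Box\zeta\|_1=o(1)$. The field $\zeta$ is bounded and vanishes at $s=0$, and $\Box|\zeta|^2=2\langle\Box\zeta,\zeta\rangle-2|D\zeta|^2$. So \eqref{Evolve} with $\varphi=1$ bounds the first two norms. Finally, $|Z-\nabla^2\ell|\leq|D\zeta|+C|\nabla u|$.
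\end{proof}

\begin{lemma}\label{LemCommute}
We have $\Box Z=2Z\circ\nabla^2\ell+\Div E+E'$, where
\[
|E|\leq C\big(\rho+|\nabla u||Z|\big),\qquad |E'|\leq C\rho\big(1+|\nabla u|+|Z|\big)+C|\nabla u|\big(|Z|+|DZ|\big).
\]
\end{lemma}
\begin{proof}
Regard $Z$ as a $TM$-valued $1$-form. Let $D'$ act by $\nabla$ on the form index and by $D$ on the vector index. Differentiating $\Box\xi=0$ and commuting derivatives gives
\begin{align*}
\partial_sZ_j={}&D'_iD'_iZ_j+D'_i\big(R^D(e_j,e_i)\xi\big)+R^D(e_j,e_i)Z_i-\Ric_{ji}Z_i\\
&+2D'_{\nabla\ell}Z_j+2R^D(e_j,\nabla\ell)\xi+2Z(\nabla_j\nabla\ell).
\end{align*}
The terms containing $R^D$ have the required form, because $\xi$ and $\nabla\ell$ are bounded.

The connections $D$, $D'$ and $\nabla$ differ by tensors that are linear in $\nabla u$. So replacing $D'$ by $D$ produces only terms of the types
\[
\Div(\nabla u*Z),\qquad \nabla u*DZ,\qquad \nabla u*\nabla u*Z,\qquad \nabla\ell*\nabla u*Z .
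\]
Lastly, $\Ric=-(n-2)\nabla^2u-\Delta u\,g+O(|B|+\eps)$, and $\nabla^2u*Z=\Div(\nabla u*Z)+\nabla u*\nabla Z$.
\end{proof}

\begin{lemma}\label{LemH1}
$\|\chi^2DZ\|_2+\|\chi Z\|_4\leq C$.
\end{lemma}
\begin{proof}
Let $J=1+\|\chi^2DZ\|_2+\|\chi Z\|_4^2$. Write $|Z|^4=|Z|^2\langle Z,D\xi\rangle$ and integrate by parts. As $\xi$ is bounded,
\[
\|\chi Z\|_4^4\leq C\int\Big(\chi^4|Z|^2|DZ|+\chi^3|Z|^3\big(1+|\nabla u|1_G\big)\Big)d\mu .
\]
By \eqref{Rho} and Young's inequality, this gives $J^2\leq C(1+\|\chi^2DZ\|_2^2)$.

Lemma \ref{LemCommute} and \eqref{Rho} imply $\|\chi E\|_2\leq o(1)J^{1/2}$ and $\|\chi^3E'\|_{4/3}\leq o(1)J$. Integration by parts then shows that, for every tensor $\Psi$ and every $s_0\leq L$,
\begin{equation}\label{Errors}
\Big|\int_{s\leq s_0}\chi^4\langle\Div E+E',\Psi\rangle\,d\mu\Big|\leq o(1)\big(J^{1/2}\|\chi^2D\Psi\|_2+J\|\chi\Psi\|_4\big).
\end{equation}

Now integrate \eqref{Evolve} over $[0,L]$ with $\varphi=\chi^4$ and $\Phi=|Z|^2$. The initial value is bounded by \eqref{Ell} and proposition \ref{PropEnergy}. The reaction term contributes at most $C\|\nabla^2\ell\|_2\|\chi Z\|_4^2\leq CJ$. The error terms contribute at most $o(1)J^{3/2}$ by \eqref{Errors}. The cutoff term is bounded by
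\[
C\int\chi^3|\nabla u|\big(|Z||DZ|+|Z|^2\big)d\mu\leq o(1)J^{3/2}.
\]
Hence $\|\chi^2DZ\|_2^2\leq CJ^{3/2}$. So $J^2\leq CJ^{3/2}$, and $J$ is bounded.
\end{proof}

Let $\bar Z$ be the symmetric part of $Z$, and let $N_-$ be the negative part of
\[
N=s\bar Z+\tfrac12g .
\]
The next lemma is the approximate matrix Harnack inequality.

\begin{lemma}\label{LemHarnack}
$\|\chi^4N_-\|_1=o(1)$.
\end{lemma}
\begin{proof}
Choose a smooth convex function $\beta$ on $\mathbb R$ that is zero on $[0,\infty)$ and positive on $(-\infty,0)$, with $\beta'$ and $\beta''$ bounded. Then $\Phi=\tr\beta(N)$ is a convex, $O(n)$-invariant function of $N$ with bounded first and second derivatives. As $D$ is metric,
\[
\Box\Phi\leq\langle\beta'(N),\Box N\rangle=\big\langle\beta'(N),\bar Z+2s\bar Z^2\big\rangle+s\big\langle\beta'(N),\,2(Z\circ\nabla^2\ell-\bar Z^2)+\Div E+E'\big\rangle .
\]

We have $\bar Z+2s\bar Z^2=2\bar ZN$. This is positive on the negative eigenspaces of $N$, where $\beta'\leq0$. So the first term on the right is nonpositive. Next,
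\[
|Z\circ\nabla^2\ell-\bar Z^2|\leq C\big(|Z|+|\nabla^2\ell|\big)|Z-\nabla^2\ell| ,
\]
which is $o(1)$ in $L^1$ by lemma \ref{LemClose}.

We integrate \eqref{Evolve} over $[0,s_0]$ with $\varphi=\chi^4$. The contribution of $\Div E+E'$ is $o(1)$, by \eqref{Errors} with $\Psi=s\beta'(N)$ and lemma \ref{LemH1}. The cutoff term is at most $C\int\chi^3|\nabla u|(1+|Z|+|DZ|)d\mu=o(1)$. Since $\Phi=0$ at $s=0$, we conclude that $\|\chi^4\Phi\|_1=o(1)$. For every $\lambda>0$ there is $C_\lambda$ with $|N_-|\leq\lambda+C_\lambda\Phi$, and the lemma follows.
\end{proof}

\begin{proposition}\label{PropMonotone}
Let $\kappa=\frac{n-2}{2(\Lambda(n-1)-1)}$ and $\mathcal S(s)=\int_M\sigma\,q(\cdot,s)$. Then
\[
\mathcal S(1)\leq L^{1-\kappa}\mathcal S(L)+o(1)\,\delta .
\]
\end{proposition}
\begin{proof}
Set
\[
e(s)=\int_M\sigma\big(u+|\nabla u|+|\zeta|+\chi^4|N_-|+\chi^4|\tr Z-\Delta\ell|\big)q .
\]
By proposition \ref{PropEnergy}, the first two terms contribute at most $C\delta^2$ to $\int_0^Le$. The functions $|\zeta|$, $\chi^4|N_-|$ and $\chi^4|\tr Z-\Delta\ell|$ are $o(1)$ in $L^1$ by lemmas \ref{LemClose} and \ref{LemHarnack}. They are bounded in $H^1$ by \eqref{Ell}, \eqref{Rho} and lemmas \ref{LemClose} and \ref{LemH1}. So lemma \ref{LemNoConc} gives
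\[
\int_0^Le=o(1)\,\delta .
\]

Let $Y=\bar Z+d\ell\otimes d\ell$. Since $\Delta q=(\Delta\ell+|\nabla\ell|^2)q$ and $1-\chi^4\leq2u$,
\[
\mathcal S'=\int_M\sigma\Delta q=\int_M\chi^4\sigma\,(\tr Y)\,q+O(e).
\]
The Bianchi identity gives $\int_M\langle T,\nabla(\chi^4q\,\xi)\rangle=0$. As $|T|\leq C\sigma$, this means
\[
\int_M\chi^4\langle T,Y\rangle\,q=O(e).
\]

By the Ricci pinching we can write
\[
(n-2)T=(n-1-\Lambda^{-1})\,\sigma g-H,\qquad H\geq0,\qquad \tr H=\big(2(n-1)-n\Lambda^{-1}\big)\sigma .
\]
For $s\geq1$ we have $Y\geq-\big(\frac1{2s}+|N_-|\big)g$. Combining these facts,
\[
(n-1-\Lambda^{-1})\,\mathcal S'=\int_M\chi^4\langle H,Y\rangle\,q+O(e)\geq-\frac{2(n-1)-n\Lambda^{-1}}{2s}\,\mathcal S-Ce .
\]
This says that $\mathcal S'\geq-\frac{1-\kappa}{s}\mathcal S-Ce$. Multiply by $s^{1-\kappa}$ and integrate over $[1,L]$.
\end{proof}

\begin{theorem}\label{ThmDecay}
For $n\geq4$ and $\Lambda\geq1$ there are $\delta_0>0$, $\alpha\in(0,1)$ and $C$ with the following property. If $R+\eps I$ is $\Lambda$-pinched, $\eps\geq0$ and $\av{\sigma}{1}+\eps\leq\delta_0$, then
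\[
\av{\sigma}{r}\leq C\,r^{2\alpha-2}\av{\sigma}{1}\qquad\text{for }0<r\leq1 .
\]
\end{theorem}
\begin{proof}
We may assume $\sigma\not\equiv0$. By \eqref{Weights} and \eqref{HeatWeight} there is $C_0=C_0(n)$, independent of $L$, with $\delta\leq C_0\sup_x\mathcal S(1)$. If $\eps L\leq1$, then \eqref{HeatMean} at scale $\sqrt L$ gives
\[
\mathcal S(L)=\int w_xP_{L+1}\sigma\leq\sup P_L\sigma\leq C_0\av{\sigma}{\sqrt L},
\]
after enlarging $C_0(n)$. Fix $L\geq4$ with $C_0^2L^{-\kappa}\leq\frac14$. Proposition \ref{PropMonotone} yields
\[
\delta\leq\tfrac14L\av{\sigma}{\sqrt L}+o(1)\,\delta .
\]
By volume comparison, $\delta\leq C(n,L)\av{\sigma}{\sqrt L}$. So if $L(\av{\sigma}{\sqrt L}+\eps)$ is small, then $\av{\sigma}{1}\leq\frac12L\av{\sigma}{\sqrt L}$.

Put $\theta=L^{-1/2}$ and rescale. We have found $\delta_0>0$ such that
\[
r^2\big(\av{\sigma}{r}+\eps\big)\leq\delta_0\quad\Longrightarrow\quad(\theta r)^2\av{\sigma}{\theta r}\leq\tfrac12r^2\av{\sigma}{r}.
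\]
By induction, $\theta^{2j}\av{\sigma}{\theta^j}\leq2^{-j}\av{\sigma}{1}$ for all $j$. Volume comparison covers the intermediate radii, and the claim holds with $\theta^{2\alpha}=\frac12$.
\end{proof}

\section{Proofs of the main theorems}\label{SecProofs}

The decay in theorem \ref{ThmDecay} is enough to smooth the metric by the Ricci flow. Arguments of this kind are well known, compare \cite{CL}. We give a proof that is insensitive to collapse.

\begin{proposition}\label{PropSmooth}
For $\alpha\in(0,1)$ there is $\delta_1(n,\alpha)>0$ with the following property. If $\Ric\geq-(n-1)$, $\diam(M)\leq1$ and $\av{|R|}{r}\leq\delta_1r^{2\alpha-2}$ for $0<r\leq1$, then $M$ is diffeomorphic to an infranilmanifold.
\end{proposition}
\begin{proof}
Let $g(t)$ be the Ricci flow with $g(0)=g$, and fix $\eta\in(0,1]$. Let $t_*\in(0,1]$ be maximal such that the flow exists and satisfies $|R|\leq\eta t^{\alpha-1}$ on $(0,t_*)$. This bound is integrable, so the metrics $g(t)$ are uniformly equivalent. Constants depend only on $n$ and $\alpha$, and balls are taken with respect to $g$.

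Fix $x\in M$ and $t<t_*$, and put $r=\sqrt t$. Let $w$ solve $\partial_sw+\Delta_{g(s)}w=0$ on $[0,t]$, where $w(\cdot,t)$ is the multiple of $e^{-n\,d(x,\cdot)/r}$ with integral one. In the sense of distributions,
\[
(-\partial_s-\Delta)|\nabla w|\leq Cs^{\alpha-1}|\nabla w|,\qquad(\partial_s-\Delta)|R|\leq Cs^{\alpha-1}|R| .
\]
The first inequality and the maximum principle give $|\nabla w|\leq Cw/r$. Since $|\scal|\leq Cs^{\alpha-1}$, we also have $\int w(\cdot,0)\leq C$. The second inequality and \eqref{Weights} at scale $r$ now yield
\[
\fint_{B(x,r)}|R|(\cdot,t)\leq C\int(|R|w)(\cdot,t)\leq C\int(|R|w)(\cdot,0)\leq C\delta_1t^{\alpha-1}.
\]

Shi's estimate \cite{Shi} on $[\frac t2,t]$ gives $|\nabla R|(\cdot,t)\leq C\eta t^{\alpha-3/2}$. Averaging over $B(x,\lambda r)$ for $\lambda\in(0,1)$, we get
\[
|R|(x,t)\leq C\big(\lambda\eta+\lambda^{-n}\delta_1\big)t^{\alpha-1}.
\]
Choose first $\lambda$ and then $\delta_1$ so small that the right side is at most $\frac\eta2t^{\alpha-1}$. Then $t_*=1$, and $g(1)$ has $|R|\leq\eta$ and diameter at most $C$. If $\eta$ is small enough, the theorem of Gromov and Ruh \cite{Gromov,Ruh} applies.
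\end{proof}

In the remaining proofs we scale so that $\diam(M)=1$. If $\Sigma_k\geq-\eps$ and $k<k_n$, then $R+\eps I$ is $k$-nonnegative. By proposition \ref{PropPinched} it is $\Lambda$-pinched with $\Lambda=\Lambda(n,k)$. We keep the notation of section \ref{SecEnergy}, so that $\delta=\fint_M\sigma$.

\vspace{2mm}

\textit{Proof of Theorem \ref{ThmC}.} The assumptions give $\delta\leq C\eps$. Since $|R|\leq C(\sigma+\eps)$, theorem \ref{ThmDecay} yields $\av{|R|}{r}\leq C\eps r^{2\alpha-2}$ for $r\leq1$. Now apply proposition \ref{PropSmooth}. \hfill$\Box$

\vspace{2mm}

This proof uses only that $R+\eps I$ is $\Lambda$-pinched. To deduce the other two theorems, let $\Ric_L$ denote the curvature term in the Bochner formula for forms.

\begin{lemma}\label{LemBochner}
Suppose that a finite normal cover of $M$ carries a harmonic form $\omega\not\equiv0$, and that on forms of this degree
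\[
\Ric_L\geq c\,\sigma-C\eps .
\]
If $\eps$ is small, then $\delta\leq C'\eps$. The smallness of $\eps$ and the constant $C'$ depend only on $n,\Lambda,c,C$, and not on the cover.
\end{lemma}
\begin{proof}
We may assume $\delta>0$. Summing over the deck group, we obtain a Lipschitz function $f=(\sum_\gamma|\gamma^*\omega|^2)^{1/2}$ on $M$. Normalize it by $\fint f^2=1$. The Bochner formula and Kato's inequality give
\[
\fint\big(|\nabla f|^2+c\,\sigma f^2\big)\leq C\eps .
\]
By the Poincar\'e inequality, $\fint\big((f-1)^2+|\nabla f|^2\big)\leq C'\eps$.

As $\diam(M)=1$, proposition \ref{PropEnergy} gives $\fint(u^2+|\nabla u|^2)\leq C'\delta^2$. Hence
\[
\Big|\fint\sigma(f-1)\Big|=\Big|\fint\big(u(f-1)+\langle\nabla u,\nabla f\rangle\big)\Big|\leq C'\delta\sqrt\eps .
\]
For small $\eps$ it follows that
\[
\frac{\delta^2}{4}\leq\Big(\fint\sigma f\Big)^2\leq\delta\fint\sigma f^2\leq C'\delta\eps . \qedhere
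\]
\end{proof}

\textit{Proof of Theorem \ref{ThmB}.} We have $\Ric\geq-(n-1)\eps$. For small $\eps$, the group $\pi_1(M)$ is virtually nilpotent by Kapovitch and Wilking \cite{KW}. If it is infinite, then some finite normal cover has $b_1>0$. On $1$-forms, $\Ric_L=\Ric\geq\Lambda^{-1}\sigma-(n-1)\eps$. Lemma \ref{LemBochner} gives $\fint\scal\leq C\eps$, and Theorem \ref{ThmC} shows that $M$ is an infranilmanifold. \hfill$\Box$

\vspace{2mm}

\textit{Proof of Theorem \ref{ThmA}.} For $n\geq6$ we have $\frac{n+2}{2}<k_n$. Suppose that $M$ is not an infranilmanifold. By Theorem \ref{ThmB}, the universal cover $\widetilde M$ is closed.

Let $1\leq p\leq\frac n2$. By \cite[Proposition 2.1 and Corollary 3.9]{NPW}, an algebraic curvature tensor with $\frac{n+2}{2}$-nonnegative operator of the second kind, and hence with $\Ric\geq0$, satisfies
\[
\Ric_L\geq\frac{2p^2}{3n^2}\scal\quad\text{on $p$-forms}.
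\]
Applying this to $R+\eps I$, we get $\Ric_L\geq c\,\sigma-p(n-p)\eps$ for the metric $g$. If $b_p(\widetilde M)\neq0$, then lemma \ref{LemBochner} and Theorem \ref{ThmC} show that $M$ is an infranilmanifold, a contradiction. By Poincar\'e duality, $\widetilde M$ is a rational homology sphere. \hfill$\Box$

\vspace{2mm}

For $n=4,5$ and $k<k_n$ the same proof applies, because $k$-nonnegativity then implies $\frac{n+2}{2}$-nonnegativity.

\begin{example}\label{ExCylinder}
On $S^{n-1}\times S^1$ the operator $\Rc$ has the simple eigenvalue $-\frac{n-2}{n}$, a kernel of dimension $n-1$, and all other eigenvalues equal to $1$, see \cite{Li24}. It is therefore $(n+\frac{n-2}{n})$-nonnegative. The manifold has infinite fundamental group and is not an infranilmanifold. So for $n\geq9$ Theorem \ref{ThmB} fails at $k=k_n$.
\end{example}

\begin{example}\label{ExKink}
On $\mathbb R^n/\mathbb Z^n$ consider $g=e^{2\phi(x_1)}g_{\mathrm{flat}}$, where $\phi$ has mean zero and $\phi''\leq\eps$. Then $|\phi'|\leq\eps$, $W=0$, and the Schouten tensor is $-\phi''\,dx_1^2+O(\eps^2)$. Hence $\Rc\geq-C\eps$ and $|\fint\scal|\leq C\eps$. If the negative part of $\phi''$ approaches $\eps$ times a Dirac mass, then $\|R\|_{L^p}\to\infty$ for every $p>1$. Thus the Morrey bound of theorem \ref{ThmDecay} cannot be improved to an $L^p$-bound.
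\end{example}

\begin{thebibliography}{99}

\bibitem{BCW} R.~Bamler, E.~Cabezas-Rivas and B.~Wilking, \emph{The Ricci flow under almost non-negative curvature conditions}, Invent. Math. \textbf{217} (2019).

\bibitem{CGT} X.~Cao, M.~Gursky and H.~Tran, \emph{Curvature of the second kind and a conjecture of Nishikawa}, Comment. Math. Helv. \textbf{98} (2023).

\bibitem{CL} P.-Y.~Chan and M.-C.~Lee, \emph{Gap theorem on Riemannian manifolds using Ricci flow}, Adv. Math. (2025).

\bibitem{CW} H.~Cheng and K.~Wang, \emph{Sphere theorems for $\frac{10}{3}$-positive curvature operator of the second kind}, arXiv:2610.26269.

\bibitem{DPW} X.~Dai, P.~Petersen and G.~Wei, \emph{Integral pinching theorems}, Manuscripta Math. \textbf{101} (2000).

\bibitem{DT} C.~De Lellis and P.~Topping, \emph{Almost-Schur lemma}, Calc. Var. Partial Differential Equations \textbf{43} (2012).

\bibitem{DJ} Y.~Deng and R.~Ji, \emph{Complete K\"ahler manifolds with pinched Ricci curvature}, arXiv:2610.40419.

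\bibitem{DLSST} A.~Deruelle, M.-C.~Lee, F.~Schulze, M.~Simon and P.~Topping, \emph{PIC1 pinched manifolds are flat or compact}, arXiv:2603.22086.

\bibitem{GW} Y.~Ge and G.~Wang, \emph{An almost Schur theorem on 4-dimensional manifolds}, Proc. Amer. Math. Soc. \textbf{140} (2012).

\bibitem{Gromov} M.~Gromov, \emph{Almost flat manifolds}, J. Differential Geom. \textbf{13} (1978).

\bibitem{Hamilton} R.~Hamilton, \emph{A matrix Harnack estimate for the heat equation}, Comm. Anal. Geom. \textbf{1} (1993).

\bibitem{HST} M.~Herrmann, D.~Sebastian and W.~Tuschmann, \emph{Manifolds with almost nonnegative curvature operator and principal bundles}, Ann. Global Anal. Geom. \textbf{44} (2013).

\bibitem{KW} V.~Kapovitch and B.~Wilking, \emph{Structure of fundamental groups of manifolds with Ricci curvature bounded below}, arXiv:1105.5955.

\bibitem{LY} P.~Li and S.-T.~Yau, \emph{On the parabolic kernel of the Schr\"odinger operator}, Acta Math. \textbf{156} (1986).

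\bibitem{Li24} X.~Li, \emph{Manifolds with nonnegative curvature operator of the second kind}, Commun. Contemp. Math. \textbf{26} (2024).

\bibitem{Li25} X.~Li, \emph{New sphere theorems under curvature operator of the second kind}, J. Lond. Math. Soc. \textbf{112} (2025), arXiv:2407.13847.

\bibitem{LP} X.~Li and P.~Petersen, \emph{New curvature operator of the second kind conditions for rigidity}, arXiv:2610.07687.

\bibitem{Ni} L.~Ni, \emph{An optimal gap theorem}, Invent. Math. \textbf{189} (2012).

\bibitem{NPW} J.~Nienhaus, P.~Petersen and M.~Wink, \emph{Betti numbers and the curvature operator of the second kind}, J. Lond. Math. Soc. \textbf{108} (2023).

\bibitem{PW} P.~Petersen and M.~Wink, \emph{New curvature conditions for the Bochner technique}, Invent. Math. \textbf{224} (2021).

\bibitem{Ruh} E.~Ruh, \emph{Almost flat manifolds}, J. Differential Geom. \textbf{17} (1982).

\bibitem{SC} L.~Saloff-Coste, \emph{Uniformly elliptic operators on Riemannian manifolds}, J. Differential Geom. \textbf{36} (1992).

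\bibitem{SB} R.~Sharma and R.~Bhandari, \emph{Skewness, kurtosis and Newton's inequality}, Rocky Mountain J. Math. \textbf{45} (2015).

\bibitem{Shi} W.-X.~Shi, \emph{Deforming the metric on complete Riemannian manifolds}, J. Differential Geom. \textbf{30} (1989).

\bibitem{TW} N.~Trudinger and X.-J.~Wang, \emph{Hessian measures II}, Ann. of Math. \textbf{150} (1999).

\end{thebibliography}

\end{document}
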